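\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tb}{\mathcal{T}_b}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\np}{\nabla^\perp}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1}\quad}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The Cauchy problem on large time for a modified Boussinesq-Peregrine equation in dimensions one and two: the sharp time scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

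\begin{document}
\maketitle

\begin{abstract}
We study the modified Boussinesq-Peregrine equation of M\'esognon-Gireau over a smooth bottom with variations of order one. Let $\eps$ and $\mu$ be the amplitude and shallowness parameters. In dimensions $1$ and $2$, we prove existence and uniform bounds, without loss of derivatives, on a time interval of size $1/(\eps+\mu)$. For $\eps\sim\mu$ this is the time $1/\eps$, which was open in dimension $2$. We then show that this time scale is optimal in the whole regime $\eps=O(\mu)$: some compactly supported bottoms in the plane, and some periodic bottoms on the line, amplify waves at the rate $\mu$. The time $1/\eps$ is nevertheless reached for all $\eps$ in two cases: on the line for short range bottoms and small $\mu$, and in both dimensions for all bottoms if one coefficient of the model is changed, which does not affect its precision.
\end{abstract}

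\section{Introduction}
We present the Boussinesq-Peregrine equation and its modified version, review what is known about their time of existence over a large topography, and state our results.

\subsection{The Boussinesq-Peregrine regime}
Consider a layer of ideal fluid over a fixed bottom, in horizontal dimension $d=1$ or $2$. Three dimensionless parameters describe its motion: the amplitude $\eps$ of the waves, the shallowness $\mu$, and the amplitude $\beta$ of the bottom $b$. The depth at rest is $H=1-\beta b$ (written $h_b$ in \cite{MG}), the surface elevation is $\eps\zeta$, the total depth is $h=H+\eps\zeta$, and $V$ is the averaged horizontal velocity. When $\eps=O(\mu)$, the Water Waves equations are approximated up to $O(\mu^2)$ by the Boussinesq-Peregrine equation \cite{Per,Lan}
\begin{equation}\label{BP}
\dt\zeta+\nabla\cdot(hV)=0,\qquad (I+\mu\Tb)\dt V+\eps V\cdot\nabla V+\nabla\zeta=0 .
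\end{equation}
Peregrine's operator can be written
\begin{equation}\label{Tb}
\Tb V=-\nabla\Big(\frac{H^2}{3}\nabla\cdot V+\frac H2\nabla H\cdot V\Big)+\Big(\frac H6\nabla\cdot V+\frac12\nabla H\cdot V\Big)\nabla H .
\end{equation}
Since $\dt V+\nabla\zeta=O(\mu)$ in this regime, the system
\begin{equation}\label{MBP}
\left\{\begin{aligned}
&\dt\zeta+\nabla\cdot(hV)=0,\\
&\Big[I+\mu\Big(\Tb-\nabla\rho\nabla\cdot(H\,\cdot)-\frac1H\np\np\cdot\Big)\Big]\dt V+\eps V\cdot\nabla V+\big[I-\mu\nabla\rho\nabla\cdot(H\,\cdot)\big]\nabla\zeta=0
\end{aligned}\right.
\end{equation}
has the same formal precision for any smooth function $\rho$. Here $\np=(-\partial_2,\partial_1)$ if $d=2$, and $\np=0$ if $d=1$. The modified equation of M\'esognon-Gireau \cite{MG} is \eqref{MBP} with $\rho=1/H$. We shall also consider $\rho=1$.

\subsection{Long time existence over a large topography}
The nonlinear terms have size $\eps$, so one expects a lifespan of size $1/\eps$. Over a flat bottom, Saut and Xu \cite{SX} proved this for most Boussinesq systems. Over a variable bottom, space derivatives do not commute with the linear part, and direct estimates give the time $1/\max(\eps,\beta)$; see Duch\^ene and Israwi \cite{DI} for \eqref{BP}. For the Shallow Water equations, Bresch and M\'etivier \cite{BM} reached $1/\eps$ by estimating time derivatives and recovering space derivatives from the equation.

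The modified equation was designed for this method. The main theorem of \cite{MG} asserts a uniform lifespan $T/\eps$ when $d=1$ and $b$ belongs to a Sobolev space. The case $d=2$ is left open there, for lack of an estimate on the vorticity. More recently, Li, Saut and Xu \cite{LSX} obtained the time $1/\eps$ for a related system with $\eps=\mu$ and suitable coefficients, either when $d=1$ or when $\nabla H=O(\eps)$. Molinet and Talhouk \cite{MT} proved global existence on the line for the small bottom version of \eqref{BP}. For large time results on the Water Waves equations themselves, see \cite{MG2,FM}.

The vorticity is not the only obstruction. For $\rho=1/H$ and $\eps=0$, the natural energy satisfies, with $B$ as in \eqref{ops} below,
\begin{equation}\label{defect}
\frac12\frac{d}{dt}\Big(|\zeta|_2^2+\mu|\nabla\zeta|_2^2+(BV,V)\Big)=\mu\int\frac{\nabla H}{H}\cdot\nabla\zeta\;\dt\zeta .
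\end{equation}
The right-hand side has no factor $\eps$, and at frequencies $\mu^{-1/2}$ it is as large as the energy. This term is present also when $d=1$, and it is not accounted for in the estimate of the time derivatives in \cite[Section 3.2]{MG} (we refer to the arXiv version). We therefore use no result of \cite{MG}. Instabilities of other Boussinesq-type models over uneven bottoms are discussed in \cite{LP,Cl}.

\subsection{Main results}
Throughout, $H$ is smooth and bounded with all its derivatives, and $\inf H>0$. It need not be close to a constant, and it need not have a limit at infinity. We write $U=(\zeta,V)$ and use, as in \cite{MG}, the norm
\[
|U|_{X^N}^2=|U|_{H^N}^2+\mu|\nabla U|_{H^N}^2 .
\]

\begin{theorem}\label{main}
Consider one of the following three cases.
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item $\rho=1/H$, $d\in\{1,2\}$, $\mu\in(0,1]$. Set $\eta=\mu$.
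\item $\rho=1/H$, $d=1$, $|H^{(k)}(x)|\le C_k\langle x\rangle^{-\theta}$ for some $\theta>1$ and all $k\ge1$, and $0<\mu\le\mu_0(H)$. Set $\eta=0$.
\item $\rho=1$, $d\in\{1,2\}$, $\mu\in(0,1]$. Set $\eta=0$.
\end{enumerate}
Let $N>d/2+1$ be an integer and $m_0,h_0>0$. There are $T,C>0$, depending only on $H,N,m_0,h_0$, with the following property. If $\eps\in(0,1]$, $|U_0|_{X^N}\le m_0$ and $H+\eps\zeta_0\ge h_0$, then \eqref{MBP} has a unique solution $U\in C([0,T/(\eps+\eta)];X^N)$ with $U(0)=U_0$. On this interval,
\[
|U(t)|_{X^N}\le C|U_0|_{X^N},\qquad h\ge h_0/2 .
\]
\end{theorem}

In particular, the equation of \cite{MG} is well posed on the time scale $1/\eps$ in dimension $2$ whenever $\mu=O(\eps)$, which includes the classical Boussinesq scaling $\eps\sim\mu$. The next theorem shows that this restriction cannot be removed.

\begin{theorem}\label{sharp}
Let $\rho=1/H$. There is a bottom, with $H-1\in C_c^\infty(\R^2)$ if $d=2$ and $H$ periodic if $d=1$, such that the following holds for every integer $N>d/2+1$.
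\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item There is $C>0$ such that, for all $K_0\ge2$ and $C_1>0$, all small enough $\mu$ and all $0<\eps\le C_1\mu$, some solution of \eqref{MBP} satisfies
\[
|U(0)|_{X^N}\le1,\qquad |U(t)|_{X^N}\ge K_0\quad\text{at some time } t\le C\mu^{-1}\log K_0 .
\]
\item There is $C'\ge2$ such that, for all small enough $\mu$ and all $0<\eps\le\mu^{C'}$, some solution satisfies
\[
|U(0)|_{X^N}\le1,\qquad |U(t)|_{2}\ge\mu^{-1}\quad\text{at some time } t\le C'\mu^{-1}|\log\mu| .
\]
\end{enumerate}
\end{theorem}

Thus $1/(\eps+\mu)$ is the exact time scale of uniform bounds throughout the regime $\eps=O(\mu)$. In dimension $2$, uniform bounds on the time scale $1/\eps$ hold for all compactly supported smooth bottoms if and only if $\mu=O(\eps)$. By (2), allowing a loss of derivatives does not restore them on the whole range.

\begin{remark}
Theorem \ref{sharp} disproves uniform bounds; it does not assert blow-up. For $\rho=1/H$ and $\eps\ll\mu$, we do not decide the case of non-trapping bottoms in the plane, nor that of bottoms in $H^\infty(\R)$ not covered by case (2). Our constants involve finitely many derivatives of $H$, but more than the $N+1$ used in \cite{MG}. The transversality parameter of \cite{MG} is set to $1$; any other fixed value reduces to this one by a dilation.
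\end{remark}

The proofs rest on two observations. First, the right-hand side of \eqref{defect} is, at leading order, a derivative along the rays of the dispersion relation. A pseudodifferential symmetrizer removes it, and a parity argument shows that the error left is of size $\mu$ rather than $\sqrt\mu$. Second, this error has a nonzero average along some closed rays, and a Gaussian beam on such a ray grows exponentially. The use of time derivatives is taken from \cite{BM,MG}, and the beam construction follows Ralston \cite{Ra}. For the vorticity we take the curl of the whole quantity differentiated in time, as in \cite{DI}. The paper is organized as follows.
\begin{itemize}[label=--,itemsep=0pt]
\item Section \ref{s2} contains the linear estimate and a local existence result.
\item In Section \ref{s3} we build the symmetrizer and prove Theorem \ref{main}.
\item In Section \ref{s4} we prove Theorem \ref{sharp}.
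\end{itemize}

\subsection{Notations}
\subsubsection{Functional spaces}
We set $\delta=\sqrt\mu$ and $\Lambda_\delta=(1-\mu\Delta)^{1/2}$, so that $|f|_{X^n}=|\Lambda_\delta f|_{H^n}$. We also set $|f|_{Y^n}=|\Lambda_\delta^{-1}f|_{H^n}$. The norm and scalar product of $L^2$ are $|\cdot|_2$ and $(\cdot,\cdot)$. The integer $N$ always exceeds $d/2+1$. Constants implied by $\lesssim$ and $\asymp$ never depend on $\eps$ or $\mu$.

The class $S^m$ consists of the symbols $q$ with $|\partial_x^\alpha\partial_\xi^{\alpha'}q|\lesssim\langle\xi\rangle^{m-|\alpha'|}$ uniformly in $\delta$. We write $\Op(q)$ for the Weyl quantization in which $\xi$ stands for $-i\delta\nabla$, and $\Psi^m=\Op(S^m)$. We put $s=\xi\cdot\xi$ and $\{q,q'\}=\partial_\xi q\cdot\partial_xq'-\partial_xq\cdot\partial_\xi q'$. The facts we need are recalled in Appendix \ref{appA}.

\subsubsection{Operators}
We define
\begin{equation}\label{ops}
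\begin{gathered}
B=H(I+\mu\Tb)-\mu H\nabla\rho\nabla\cdot(H\,\cdot)-\mu\np\np\cdot,\qquad M=1-\mu\rho\nabla\cdot(H\nabla\,\cdot),\\
L=1-\mu\nabla\cdot(H^{-1}\nabla\,\cdot),\qquad D=\delta\nabla\cdot(H\,\cdot),\qquad D^*=-\delta H\nabla,\qquad G=DB^{-1}D^* .
\end{gathered}
\end{equation}
The operator $B$ is symmetric, and
\[
(BV,V)=\int H|V|^2+\mu\int\Big[H\Big(\nabla H\cdot V+\frac H2\nabla\cdot V\Big)^2+\frac{H^3}{12}(\nabla\cdot V)^2+\rho\big(\nabla\cdot(HV)\big)^2+(\np\cdot V)^2\Big].
\]
Hence $B$ is coercive on $X^0$, and so are $\rho^{-1}M$ and $L$. By the Lax-Milgram lemma and differentiation,
\begin{equation}\label{inv}
|B^{-1}f|_{X^n}\lesssim|f|_{Y^n},\qquad |M^{-1}f|_{X^n}+|L^{-1}f|_{X^n}\lesssim|f|_{Y^n}\qquad(n\in\mathbb N).
\end{equation}

\section{Local existence for the modified equation}\label{s2}
Replacing $U$ by $\eps U$, we take $\eps=1$ in \eqref{MBP} from now on. The parameter $\eps$ then measures the size of the data. With $a=1+\zeta/H$, the system reads
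\begin{equation}\label{sys}
\dt\zeta+V\cdot\nabla\zeta+a\nabla\cdot(HV)=\frac{\zeta}{H}V\cdot\nabla H,\qquad B\dt V+HV\cdot\nabla V+H\nabla M\zeta=0 .
\end{equation}

\subsection{The linearized system}
Consider smooth real solutions of
\begin{equation}\label{lin}
\dt z+W\cdot\nabla z+a\nabla\cdot(Hv)=F_1,\qquad B\dt v+HW\cdot\nabla v+H\nabla Mz=F_2,
\end{equation}
where $W$ and $a$ are given, with
\[
a\ge a_0>0,\qquad \fm(t):=|W|_{X^N}+|a-1|_{X^N}+|\dt a|_{X^{N-1}}\le\fm_0 .
\]
We say that \emph{the linear estimate holds with defect $\eta\in[0,1]$} if there is a quadratic form $\cE$, depending on $a(t)$, such that
\begin{equation}\label{E}
\cE(z,v)\asymp|(z,v)|_{X^0}^2,\qquad \frac{d\cE}{dt}\lesssim(\eta+\fm)\cE+\big(|F_1|_{X^0}+|F_2|_{Y^0}\big)\cE^{1/2}.
\end{equation}
The constants may depend on $a_0$ and $\fm_0$. Those in the equivalence depend only on $a_0$ and on a bound for $|a-1|_{X^{N-1}}$.

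\begin{definition}\label{defsym}
A \emph{symmetrizer with defect $\eta$} is a pair of real symmetric operators $R\in\Psi^0$, $S\in\Psi^2$ such that:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $R\ge0$ and $(Sf,f)\gtrsim|f|_{X^0}^2$;
\item $E:=(1+RG)M-S$ satisfies $|Ef|_2\lesssim\delta\eta|f|_{X^0}$;
\item $\mathcal C:=H+D^*RDB^{-1}H$ belongs to $\Psi^0$, and $\mathcal C-\mathcal C^*\in\delta\Psi^{-1}$.
\end{enumerate}
\end{definition}

If $\rho=1$, then $M$ is symmetric and $(0,M)$ is a symmetrizer with defect $0$. If $\rho=1/H$, then $M=1-\mu\Delta-\mu H^{-1}\nabla H\cdot\nabla$, and $(0,1-\mu\Delta)$ is a symmetrizer with defect $1$. Both statements hold for all $\mu\in(0,1]$.

\begin{proposition}\label{plin}
If there is a symmetrizer with defect $\eta$, then the linear estimate holds with defect $\eta$.
\end{proposition}

\begin{proof}
Let $\alpha=\sqrt a$, $y=z/\alpha$, $\Sigma=B+D^*RD$ and
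\[
\cE=(Sy,y)+(\Sigma v,v).
\]
The equivalence in \eqref{E} follows from (i) and the product estimate \eqref{prod}. We have $|\alpha-1|_{X^N}\lesssim\fm$ and
\begin{equation}\label{yv}
\dt y+W\cdot\nabla y+\delta^{-1}\alpha Dv=\tilde F_1,\qquad B\dt v+HW\cdot\nabla v-\delta^{-1}D^*M(\alpha y)=F_2,
\end{equation}
where $\tilde F_1=F_1/\alpha-y(\dt a+W\cdot\nabla a)/(2a)$. Thus $|\tilde F_1|_{X^0}\lesssim|F_1|_{X^0}+\fm|y|_{X^0}$. Since $\Sigma B^{-1}D^*=D^*(1+RG)$ and $\Sigma B^{-1}H=\mathcal C$,
\begin{equation}\label{ident}
\begin{aligned}
\frac12\frac{d\cE}{dt}={}&\delta^{-1}(E(\alpha y),Dv)+\delta^{-1}([S,\alpha-1]y,Dv)\\
&-(SW\cdot\nabla y,y)-(\mathcal CW\cdot\nabla v,v)+(S\tilde F_1,y)+(\Sigma B^{-1}F_2,v).
\end{aligned}
\end{equation}
The first term is $O(\eta\cE)$ by (ii). The next three are $O(\fm\cE)$ by Lemma \ref{comm} and (iii). For the last two, we use that $S$ maps $X^0$ to $Y^0$ and that $\Sigma B^{-1}$ is bounded on $Y^0$.
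\end{proof}

\subsection{Existence on a time independent of $\mu$}
\begin{proposition}\label{local}
Let $\mu\in(0,1]$, $|U_0|_{X^N}\le m_0$ and $H+\zeta_0\ge h_0>0$. Then \eqref{sys} has a unique maximal solution, continuous in time with values in $X^N$. It can be continued as long as $|U|_{X^N}$ and $1/h$ stay bounded. On an interval $[0,T_1]$ it satisfies $|U|_{X^N}\le C|U_0|_{X^N}$ and $h\ge h_0/2$, where $T_1$ and $C$ depend only on $H,N,m_0,h_0$.
\end{proposition}

\begin{proof}
\step{1} Fix $\mu$, so that $X^N=H^{N+1}$, and let $c_\infty=3\rho/(3\rho+H)$. The terms of order three cancel in $Bc_\infty\nabla-H\nabla M$. Write the system as
\[
\dt\zeta+V\cdot\nabla\zeta+h\nabla\cdot V=-V\cdot\nabla H,\qquad
\dt V+c_\infty\nabla\zeta=B^{-1}\big[(Bc_\infty\nabla-H\nabla M)\zeta-HV\cdot\nabla V\big].
\]
The left-hand side is symmetrized by $\mathrm{diag}(c_\infty,hI)$. Since $B^{-1}$ gains two derivatives, the right-hand side is a smooth map from $H^n$ to $H^n$ for $n\ge N+1$, with tame bounds. The theory of symmetrizable hyperbolic systems \cite[Chapter 16]{Tay} gives existence, uniqueness, the continuation criterion, persistence of regularity and continuous dependence on the data. In particular, it is enough to prove a priori estimates for solutions with values in $H^\infty$.

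\step{2} Assume that $|U|_{X^N}\le m_1$ and $h\ge h_0/2$. By \eqref{inv} and \eqref{prod}, $|\dt U|_{X^{N-1}}\le C(m_1)|U|_{X^N}$. For $|\alpha|\le N$, the pair $\partial^\alpha U$ solves \eqref{lin} with $W=V$ and
\begin{align*}
F_1&=\partial^\alpha(\zeta V\cdot\nabla H/H)-[\partial^\alpha,V\cdot\nabla]\zeta-[\partial^\alpha,a\nabla\cdot(H\,\cdot)]V,\\
F_2&=-[\partial^\alpha,B]\dt V-[\partial^\alpha,HV\cdot\nabla]V-[\partial^\alpha,H\nabla M]\zeta .
\end{align*}
By \eqref{prod}, $|F_1|_{X^0}+|F_2|_{Y^0}\le C(m_1)|U|_{X^N}$. The linear estimate with defect $1$ shows that $\sum_{|\alpha|\le N}\cE(\partial^\alpha U)$ grows at most like $e^{C(m_1,h_0)t}$. Moreover $|\zeta(t)-\zeta_0|_{X^{N-1}}\le C(m_1)t$. For small $t$, the constants in the equivalence \eqref{E} are therefore independent of $m_1$, and $h\ge 3h_0/4$. Choosing $m_1$ large and then $T_1$ small, we conclude by continuity.
\end{proof}

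\section{Long time existence}\label{s3}
\subsection{Construction of the symmetrizer}\label{ssym}
In this subsection $\rho=1/H$. Fix an interval $[H_-,H_+]\subset(0,\infty)$ containing the range of $H$, and set
\begin{equation}\label{gp}
\kappa=1+\frac{H^2}3,\qquad g=\frac{Hs}{1+\kappa s},\qquad p=(1+s)g .
\end{equation}
Subscripts $H$ and $s$ denote partial derivatives. One computes
\begin{equation}\label{ps}
p_s=H\,\frac{1+2s+\kappa s^2}{(1+\kappa s)^2}\asymp1,\qquad \frac gH-g_H=\frac23g^2 .
\end{equation}

\begin{proposition}\label{psym}
For $\mu$ small enough, there is a symmetrizer with defect $\mu$.
\end{proposition}

\begin{proof}
\step{1} Call an operator of $\Psi^m$ \emph{classical} if its symbol has an expansion $\sum_j(i\delta)^jq_j$, where the $q_j\in S^{m-j}$ have real entries and do not depend on $\delta$. The composition formula is a series in $i\delta$ with real coefficients. Products and elliptic inverses of classical operators are therefore classical. The operators $B$, $M$, $iD$ and $iD^*$ are classical, hence so is $G$.

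The principal symbol of $B$ is the elliptic matrix
\[
B_0=HI+H\kappa\,\xi\otimes\xi+\xi^\perp\otimes\xi^\perp,\qquad\text{and}\quad B_0\xi=H(1+\kappa s)\xi .
\]
So $G$ has principal symbol $g$. As $G$ is scalar and symmetric, its Weyl symbol is real and its odd coefficients vanish. The symbol of $M$ is $1+s-i\delta\,\xi\cdot\nabla H/H$, up to a real multiple of $\delta^2$.

Let $r\in S^0$ be real and independent of $\delta$, and let $R=\Op(r)$. Then $K=(1+RG)M$ is classical, with symbol $\sum(i\delta)^jk_j$. We have $k_0=(1+rg)(1+s)$ and
\[
k_1=-\tfrac12(1+s)\{r,g\}-\tfrac12\{rg,s\}-(1+rg)\frac{\xi\cdot\nabla H}{H}.
\]
Now $(1+s)\{r,g\}+g\{r,s\}=\{r,p\}$ and $\{g,s\}=-2g_H\,\xi\cdot\nabla H$. By \eqref{ps},
\begin{equation}\label{k1}
k_1=\frac12\{p,r\}-\Big(\frac1H+\frac23g^2r\Big)\,\xi\cdot\nabla H .
\end{equation}

\step{2} By \eqref{ps}, the equation $p(H,s)=\lambda$ defines $s=n(H,\lambda)$ for $\lambda\ge0$, and $n$ is a symbol of order one in $\lambda$, smooth in $H$. We look for $r$ in the form $\tilde r(H(x),p(H(x),s))$. Then $\{p,r\}=2p_s\,\partial_H\tilde r\;\xi\cdot\nabla H$. Hence $k_1=0$ if $\tilde r$ solves
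\begin{equation}\label{ode}
\partial_H\tilde r=\frac1{p_s}\Big(\frac1H+\frac23g^2\tilde r\Big),\qquad \tilde r(H_-,\lambda)=1,
\end{equation}
where $g$ and $p_s$ are evaluated at $s=n(H,\lambda)$. This is a linear equation on $[H_-,H_+]$. Its coefficients are nonnegative symbols of order zero in $\lambda$. By variation of constants, $\tilde r\ge1$ is a symbol of order zero in $\lambda$. Thus $r\in S^0$, $r\ge1$, and $r$ is even in $\xi$, so that $R$ is a real operator.

\step{3} Let $S=(K+K^*)/2$. Since $r\ge1$ and $k_0\ge1+s$, G\aa rding's inequality gives (i) for small $\delta$. The symbol of $E=(K-K^*)/2$ is the sum of the odd terms of the expansion. As $k_1=0$,
\begin{equation}\label{E3}
E=-i\delta^3\Op(k_3)+\delta^5\Psi^{-3}\subset\delta^3\Psi^{-1},
\end{equation}
which gives (ii) with $\eta=\mu$. Finally, the principal symbol of $\mathcal C$ is the real symmetric matrix $HI+rH^2\,\xi\otimes\xi/(1+\kappa s)$. This gives (iii).
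\end{proof}

\subsection{Short range bottoms in dimension $1$}
On the line every ray escapes. For a short range bottom, the error $E$ can then be absorbed by a Morawetz-type multiplier with an exponential weight.

\begin{proposition}\label{pmor}
In case (2) of Theorem \ref{main}, the linear estimate holds with defect $0$.
\end{proposition}

\begin{proof}
Let $\varpi=\langle x\rangle^{-\theta}$. All $x$-derivatives of $H$ and $r$ carry a factor $\varpi$, and so do the lower order terms in the symbols of $B$ and $M$. In the composition formula, each term other than the pointwise product contains an $x$-derivative of a factor, and so does each remainder. Hence all non-principal terms and all remainders in the expansions of Section \ref{ssym} carry a factor $\varpi$. In particular $E\in\delta^3\Op(\varpi S^{-1})$.

Let $\cE$ be the energy given by Propositions \ref{plin} and \ref{psym}. Set $u=Hv$ and
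\[
\mathcal D=|\varpi^{1/2}y|_2^2+|\varpi^{1/2}u|_2^2,\qquad \mathcal R=\fm\cE+(|F_1|_{X^0}+|F_2|_{Y^0})\cE^{1/2}.
\]
The first term of \eqref{ident} equals $-(\partial_xEy,u)+O(\fm\cE)$. Therefore
\begin{equation}\label{loc}
\frac{d\cE}{dt}\le C_2\,\mu\mathcal D+C\mathcal R,
\end{equation}
where $C_2$ depends only on $H$.

Let $J=HB^{-1}H\partial_xM$. By \eqref{yv}, $\dt y=-\partial_xu$ and $\dt u=-Jy$, up to terms whose $L^2$ norm is $O(\delta^{-1}\mathcal R\,\cE^{-1/2})$. The symbol of $J$ belongs to $i\delta^{-1}\xi c+\varpi S^0$, where $c=p/s=H(1+s)/(1+\kappa s)$. For a constant $A_0>0$, define the real operator
\[
\Theta=\Op\Big(\phi+i\delta\phi'\,\frac{\xi c_s}{2c}\Big)\in\Psi^0,\qquad \phi(x)=\exp\Big(-A_0\int_{-\infty}^x\varpi\Big).
\]
Note that $\phi\asymp1$, because $\theta>1$. We have
\[
\frac d{dt}(\Theta y,u)=-(\Theta\partial_xu,u)-(\Theta^*Jy,y)+O(\delta^{-1}\mathcal R).
\]
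Since $p_s=c+sc_s$, the real parts of the symbols of $-\Theta\partial_x$ and $-\Theta^*J$ are respectively
\[
\phi'\Big(\frac12+\frac{sc_s}{2c}\Big)=\frac{\phi'p_s}{2c},\qquad
\phi'\Big(\frac12\partial_\xi(\xi c)-\frac{sc_s}2\Big)+\phi q=\frac{\phi'p_s}2+\phi q,
\]
modulo $\delta\varpi S^0$. Here $q\in\varpi S^0$ does not depend on $A_0$. As $\phi'=-A_0\varpi\phi$, we can fix $A_0$ so large that both expressions are at most $-\varpi\phi$. We multiply the two operators on both sides by $\varpi^{-1/2}$ and apply G\aa rding's inequality. For small $\delta$,
\[
\frac d{dt}(\Theta y,u)\le-c_2\mathcal D+C\delta^{-1}\mathcal R,
\]
where $c_2>0$ depends only on $H$. By \eqref{loc}, the form $\cE+(C_2/c_2)\,\mu\,(\Theta y,u)$ satisfies \eqref{E} with $\eta=0$ when $\mu$ is small.
\end{proof}

\subsection{The nonlinear estimate}
\begin{proposition}\label{key}
Assume that the linear estimate holds with defect $\eta$. There are $c_0>0$ and $C_0\ge1$, depending only on $H$ and $N$, such that every solution of \eqref{sys} with $|U|_{X^N}\le c_0$ on $[0,t]$ satisfies
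\[
|U(t)|_{X^N}\le C_0\exp\Big(C_0\int_0^t\big(\eta+|U|_{X^N}\big)\Big)\,|U(0)|_{X^N}.
\]
\end{proposition}

\begin{proof}
Write $\|U\|=|U|_{X^N}$ and $U_k=(\zeta_k,V_k)=\dt^kU$. We take $c_0\le1$ so small that $a\ge1/2$.

\step{1} \emph{Size of the time derivatives.} We have
\begin{equation}\label{rec}
\zeta_{k+1}+\nabla\cdot(HV_k)=-\dt^k\nabla\cdot(\zeta V),\qquad BV_{k+1}+H\nabla M\zeta_k=-H\dt^k(V\cdot\nabla V).
\end{equation}
Induction on $k$, using \eqref{inv} and \eqref{prod}, gives
\begin{equation}\label{Uk}
|U_k|_{X^{N-k}}\lesssim\|U\|\qquad(0\le k\le N).
\end{equation}
It also shows that, for $k\le N-1$, the right-hand sides of \eqref{rec} are $O(\|U\|^2)$ in $X^{N-k-1}$.

\step{2} \emph{Energy of the time derivatives.} For $k\le N$, the pair $U_k$ solves \eqref{lin} with $W=V$, $\fm\lesssim\|U\|$ and
\[
F_1=\dt^k(\zeta V)\cdot\frac{\nabla H}H-[\dt^k,V\cdot\nabla]\zeta-[\dt^k,\zeta/H]\nabla\cdot(HV),\qquad F_2=-H[\dt^k,V\cdot\nabla]V .
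\]
Up to smooth bounded coefficients, these are sums of products $U_jU_{k-j}$, and of products $U_j\nabla U_{k-j}$ with $j\ge1$. In the latter, the factors lie in $X^{N-j}$ and $X^{N-k+j-1}$. These two indices are nonnegative and their sum is at least $N-1>d/2$. So $F_1$ and $F_2$ are $O(\|U\|^2)$ in $X^0$, and
\begin{equation}\label{Ek}
\frac d{dt}\cE(U_k)\lesssim(\eta+\|U\|)\|U\|^2 .
\end{equation}

\step{3} \emph{The vorticity.} If $d=1$, we set $w=0$ and skip this step. If $d=2$, let $\omega=\np\cdot V$. Then $\np\cdot(H^{-1}BV)=L\omega+\mu\np\cdot\Tb V$. By \eqref{Tb}, $\np\cdot\Tb$ is an operator of order two only. Hence, by \eqref{inv},
\begin{equation}\label{Pi}
\Pi:=\mu L^{-1}\np\cdot\Tb\qquad\text{satisfies}\qquad|\Pi V|_{X^n}\lesssim|V|_{X^n}\quad(n\in\mathbb N).
\end{equation}
Set $w=\omega+\Pi V$. Divide the second equation of \eqref{sys} by $H$ and take its curl. This gives
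\begin{equation}\label{weq}
L\dt w+\nabla\cdot(\omega V)=0,\qquad\text{that is,}\qquad L\dt w+V\cdot\nabla w=V\cdot\nabla\Pi V-\omega\nabla\cdot V .
\end{equation}
The last right-hand side is $O(\|U\|^2)$ in $H^{N-1}$.

Let $L_0=1-\nabla\cdot(H^{-1}\nabla\,\cdot)$, which commutes with $L$, and let $\mathcal F(w)=(L_0^{N-1}Lw,w)$. By the spectral theorem and elliptic regularity, $\mathcal F(w)\asymp|w|_{X^{N-1}}^2$. We can write
\[
(L_0^{N-1}f,f')=\sum_{|\alpha|,|\alpha'|\le N-1}(c_{\alpha\alpha'}\partial^\alpha f,\partial^{\alpha'}f'),
\]
with smooth bounded coefficients $c_{\alpha\alpha'}=c_{\alpha'\alpha}$. Commuting $\partial^{\alpha'}$ with $V\cdot\nabla$ and integrating by parts, we get $|(L_0^{N-1}w,V\cdot\nabla w)|\lesssim|V|_{H^N}|w|_{H^{N-1}}^2$. Therefore
\begin{equation}\label{F}
\frac d{dt}\mathcal F(w)\lesssim\|U\|^3 .
\end{equation}
The first form of \eqref{weq}, together with \eqref{inv} and \eqref{Uk}, also gives
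\begin{equation}\label{wk}
|\dt^kw|_{X^{N-k-1}}\lesssim\|U\|^2\qquad(1\le k\le N-1).
\end{equation}

\step{4} \emph{Recovery of the space derivatives.} Let $\mathcal N^2=\sum_{k\le N}\cE(U_k)+\mathcal F(w)$. By \eqref{Uk} and \eqref{Pi}, $\mathcal N\lesssim\|U\|$. To prove the converse, let $k\le N-1$ and $n=N-k$. The second equation of \eqref{rec} and \eqref{inv} give
\[
|\zeta_k|_{X^n}\lesssim|\nabla M\zeta_k|_{Y^{n-1}}+|M\zeta_k|_{Y^0}\lesssim|V_{k+1}|_{X^{n-1}}+|\zeta_k|_{X^0}+\|U\|^2 .
\]
The first equation of \eqref{rec} controls $\nabla\cdot V_k$, and $\np\cdot V_k=\dt^kw-\Pi V_k$. Hence
\[
|V_k|_{X^n}\lesssim|\zeta_{k+1}|_{X^{n-1}}+|\dt^kw|_{X^{n-1}}+|V_k|_{X^{n-1}}+\|U\|^2 .
\]
By interpolation, we may replace $|V_k|_{X^{n-1}}$ by $|V_k|_{X^0}$. Using \eqref{wk} for $k\ge1$ and the definition of $\mathcal N$ for $k=0$, we obtain
\[
|U_k|_{X^{N-k}}\lesssim|U_{k+1}|_{X^{N-k-1}}+\mathcal N+\|U\|^2 .
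\]
Since $|U_N|_{X^0}\lesssim\mathcal N$, descending induction yields $\|U\|\lesssim\mathcal N+\|U\|^2$. For $c_0$ small, this gives $\|U\|\asymp\mathcal N$. The proposition now follows from \eqref{Ek}, \eqref{F} and Gronwall's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
After the scaling of Section \ref{s2}, the data satisfy $|U_0|_{X^N}\le\eps m_0$. Let $\eps_0=c_0/(3C_0m_0)$. If $\eps\ge\eps_0$, or if in case (1) $\mu$ is too large for Proposition \ref{psym}, then $\eps+\eta$ is bounded from below and Proposition \ref{local} suffices.

Otherwise the linear estimate holds with defect $\eta$: by Propositions \ref{plin} and \ref{psym} in case (1), by Proposition \ref{pmor} in case (2), and by Proposition \ref{plin} with the pair $(0,M)$ in case (3). As long as $|U|_{X^N}\le3C_0|U_0|_{X^N}$, Proposition \ref{key} gives
\[
|U(t)|_{X^N}\le C_0\,e^{C_0(\eta+3C_0m_0\eps)t}\,|U_0|_{X^N}.
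\]
This is at most $2C_0|U_0|_{X^N}$ for $t\le T/(\eps+\eta)$, if $T$ is small. Moreover $|\dt h|_\infty\lesssim\eps m_0$, so $h\ge h_0/2$ after reducing $T$. A continuity argument and the continuation criterion end the proof.
\end{proof}

\section{Optimality of the time scale}\label{s4}
In this section $\rho=1/H$, $[H_-,H_+]=[1/2,2]$, and $r,K,k_j$ are those of Section \ref{ssym}. The linear part of \eqref{sys} reduces to
\[
\delta^2\dt^2\zeta+P\zeta=0,\qquad P=GM,
\]
and $P$ has principal symbol $p$. We shall construct approximate eigenvalues of $P$ with an imaginary part of size $\delta^3$.

Let $\tilde e$ solve the homogeneous version of \eqref{ode} with $\tilde e(H_-,\lambda)=1$, and let $e=\tilde e(H,p)$. Then
\begin{equation}\label{e}
e\in S^0,\qquad e\ge1,\qquad e|_{\xi=0}=1,\qquad \frac12\{p,e\}=\frac23g^2e\;\xi\cdot\nabla H .
\end{equation}
For a closed orbit $\Gamma$ of the Hamiltonian flow of $p$, we define
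\[
\mathcal I(\Gamma)=\oint_\Gamma\frac{k_3}e\,dt .
\]
When $d=1$ and $H$ is periodic, ``closed'' means closed modulo the period.

\subsection{A bottom with an amplifying ray}
\begin{lemma}\label{l1d}
Let $d=1$ and let $H$ be $2\pi$-periodic. For $\lambda>0$, the orbit $\Gamma_\lambda=\{\xi=\sqrt{n(H(x),\lambda)}\}$ satisfies
\[
\lim_{\lambda\to0}\mathcal I(\Gamma_\lambda)=\frac18\int_0^{2\pi}\frac{H'^3}{H^2}\,dx .
\]
\end{lemma}

\begin{proof}
Expand the symbol of a classical operator $A$ in a formal Taylor series at $(\delta,\xi)=(0,0)$. The part of total degree $j$ is the symbol of $\delta^jA^{(j)}$, where $A^{(j)}$ is a differential operator of order at most $j$. The composition formula preserves the total degree, so the map $A\mapsto\sum\delta^jA^{(j)}$ is multiplicative.

By \eqref{Tb}, $H^{-1}BH^{-1}=H^{-1}+\delta^2Q$, where
\[
Q=-\partial_x\Big(\frac1H+\frac H3\Big)\partial_x+q_0,\qquad q_0=\frac{H'^2}{3H}-\frac{H''}6 .
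\]
Hence $G^{(0)}=0$ and
\[
G^{(2)}=-\partial_xH\partial_x,\qquad G^{(4)}=\partial_xHQH\partial_x,\qquad M=1+\delta^2H^{-1}G^{(2)}.
\]
By \eqref{ode}, $R^{(0)}=r|_{\xi=0}=3-1/H$. The operators $R,G,M$ have no terms of odd degree. Therefore $k_3(x,0)=0$ and
\begin{equation}\label{K4}
K^{(4)}=R^{(2)}G^{(2)}+\Big(3-\frac1H\Big)\big(G^{(4)}+G^{(2)}H^{-1}G^{(2)}\big).
\end{equation}
Let $f=\partial_\xi k_3(\cdot,0)$. By \eqref{E3}, the antisymmetric part of $K^{(4)}$ is $-f\partial_x-f'/2$. Since $K^{(4)}$ is real and vanishes on constants,
\[
K^{(4)}=\partial_x^2f_2\partial_x^2+\partial_xf_1\partial_x-f\partial_x
\]
for some periodic functions $f_1,f_2$. Apply $K^{(4)}$ to a primitive $Y$ of $1/H$. We have $G^{(2)}Y=0$ and $G^{(4)}Y=(Hq_0)'$. Integrating over a period and comparing with \eqref{K4}, we find
\[
\int\frac fH=-\int\Big(3-\frac1H\Big)(Hq_0)'=\int\frac{H'q_0}H=\Big(\frac13-\frac1{12}\Big)\int\frac{H'^3}{H^2}.
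\]
Finally $dx/dt=2\xi p_s$ on $\Gamma_\lambda$. As $\lambda\to0$, we have $\xi\to0$, $p_s\to H$ and $e\to1$ uniformly. So $\mathcal I(\Gamma_\lambda)\to\int f/(2H)$.
\end{proof}

We now choose the bottom. Let
\[
H_0(\sigma)=\Big(1+\frac{2\sin\sigma+\sin2\sigma}{20}\Big)^3\in\Big(\frac12,2\Big).
\]
Then $\int_0^{2\pi}H_0'^3/H_0^2=27\cdot10^{-3}\int_0^{2\pi}(\cos\sigma+\cos2\sigma)^3d\sigma>0$. Fix $\lambda_0>0$ so small that $\mathcal I(\Gamma_{\lambda_0})>0$ for this profile, and that $\partial_Hn(H,\lambda_0)\ne0$ on $[1/2,2]$. The second condition holds because $p_H=(1+s)g(1/H-2g/3)>0$ for small $s>0$. Set $\xi_0(\sigma)=\sqrt{n(H_0(\sigma),\lambda_0)}$.

If $d=1$, we take $\sigma=x$, $H=H_0$, $\Gamma=\Gamma_{\lambda_0}$ and $\varphi=\int_0^\sigma\xi_0$.

If $d=2$, we bend this profile into a circular wave guide. For a large integer $\ell$, use the coordinates
\[
x=\ell e^{y/\ell}\big(\cos(\sigma/\ell),\sin(\sigma/\ell)\big),\qquad\sigma\in\R/2\pi\ell\mathbb Z .
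\]
The Euclidean metric is $e^{2y/\ell}(d\sigma^2+dy^2)$. For small $\nu>0$, define $H$ on the annulus $|y|\le1$ by
\begin{equation}\label{guide}
n(H,\lambda_0)=e^{-2y/\ell}\big(\xi_0(\sigma)^2-\nu^2y^2\big).
\end{equation}
Extend $H$ smoothly to $\R^2$, with values in $[1/2,2]$ and $H=1$ outside a compact set. Over the annulus, the level set $p=\lambda_0$ is $\{\xi_\sigma^2+\xi_y^2+\nu^2y^2=\xi_0(\sigma)^2\}$. Hence
\[
\Gamma=\{y=\xi_y=0,\ \xi_\sigma=\xi_0(\sigma)\}
\]
is a closed orbit, on which $d\sigma/dt=2\xi_0p_s$.

The coefficient $k_3(x,\xi)$ is a fixed smooth function of $\xi$ and of finitely many derivatives of $H$ at $x$, and it is invariant under isometries of the plane. When $H$ depends only on $x_1$, it coincides on $\xi_2=0$ with the one-dimensional coefficient, because no $\xi_2$-derivative then occurs in the composition formula. Take Cartesian coordinates centred at a point $(\sigma,0)$, with first axis tangent to the circle. As $\ell\to\infty$ and $\nu\to0$, the derivatives of $H$ at that point converge to those of $H_0(\sigma+x_1)$, uniformly in $\sigma$. It follows that $\mathcal I(\Gamma)/\ell\to\mathcal I(\Gamma_{\lambda_0})$. We can thus fix $\ell$ and $\nu$ such that
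\begin{equation}\label{nonres}
\mathcal I(\Gamma)>0,\qquad \nu\oint\frac{d\sigma}{\xi_0}\notin2\pi\mathbb Q .
\end{equation}
We set $\varphi=\int_0^\sigma\xi_0+i\nu y^2/2$. By \eqref{guide}, in both dimensions,
\begin{equation}\label{eik}
\nabla\varphi\cdot\nabla\varphi=n(H,\lambda_0),\qquad\text{that is,}\qquad p(H,\nabla\varphi\cdot\nabla\varphi)=\lambda_0 .
\end{equation}

\subsection{Approximate eigenfunctions}
For a symbol $q$, let $q_\Gamma(\sigma)$ denote its value at the point of $\Gamma$ with parameter $\sigma$.

\begin{proposition}\label{beam}
Let $J\ge4$. For all small $\delta$, there are $\zeta_\delta\in C_c^\infty$ and $\lambda_\delta=\lambda_0+O(\delta)\in\mathbb C$ such that
\begin{equation}\label{qm}
|\zeta_\delta|_2=1,\qquad|\Lambda_\delta^m\zeta_\delta|_2\lesssim1\ \text{ for each } m,\qquad|(P-\lambda_\delta)\zeta_\delta|_{X^0}\lesssim\delta^J .
\end{equation}
For each symbol $q\in S^m$ independent of $\delta$,
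\begin{equation}\label{conc}
|\Op(q)\zeta_\delta-q_\Gamma\zeta_\delta|_2\to0\qquad\text{as }\delta\to0 .
\end{equation}
Moreover $|\im\lambda_\delta|/\delta^3$ lies between two positive constants independent of $J$.
\end{proposition}

\begin{proof}
\step{1} \emph{Formal solution.} Let $d=2$. Choose $\vartheta=\vartheta(\delta)\in[0,1]$ so that $e^{i\Phi}$, with $\Phi=\varphi/\delta+\vartheta\sigma$, is periodic in $\sigma$. Everything below depends continuously on $\vartheta$, so the bounds are uniform.

Conjugation by $e^{i\Phi}$ turns $B,D,D^*,M$ into polynomials in $\delta$ whose coefficients are differential operators on the annulus. If the principal symbol is $q$, the coefficient of $\delta^0$ is $q(x,\nabla\varphi)$, and that of $\delta^1$ is $-i\partial_\xi q(x,\nabla\varphi)\cdot\nabla$ plus a function. By Leibniz's rule, this structure is preserved by products and formal inverses. The matrix $B_0(x,\nabla\varphi)$ is invertible: its eigenvalues are $H(1+\kappa s)$ and $H+s$, with $s>0$ by \eqref{eik}. So $P$ becomes a formal series $\sum\delta^jP_j$ of differential operators, with
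\[
P_0=\lambda_0,\qquad P_1=-ic_1(\xi_0\partial_\sigma+i\nu y\partial_y)+q_1,
\]
where $c_1=2p_se^{-2y/\ell}>0$ and $q_1$ is a smooth function.

We look for an eigenfunction $\sum\delta^jA_j$ with eigenvalue $\sum\delta^j\lambda_j$. Each $A_j=\sum_lA_{j,l}(\sigma)y^l$ is a formal series in $y$ with periodic coefficients. The equations are
\[
(P_1-\lambda_1)A_j=\sum_{k=2}^{j+1}(\lambda_k-P_k)A_{j+1-k}\qquad(j\ge0).
\]
Divide by $-ic_1\xi_0$, and let $q_2(\sigma)$ be the value of $i(q_1-\lambda_1)/(c_1\xi_0)$ at $y=0$. The coefficient of $y^l$ gives
\[
\Big(\partial_\sigma+\frac{il\nu}{\xi_0}+q_2\Big)A_{j,l}=\text{terms involving }\lambda_1,\dots,\lambda_{j+1}\text{ and earlier coefficients}.
\]
Choose $\lambda_1$ so that $\oint q_2\,d\sigma=0$, and take $A_{0,0}=\exp(-\int_0^\sigma q_2)$. For $l\ge1$, the equation has a unique periodic solution by \eqref{nonres}. For $l=0$ and $j\ge1$, it has a periodic solution if the right-hand side divided by $A_{0,0}$ has mean zero. In this condition the coefficient of $\lambda_{j+1}$ is $i\oint d\sigma/(c_1\xi_0)\ne0$, so it determines $\lambda_{j+1}$.

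\step{2} \emph{Truncation.} Truncate the series in $\delta$ and $y$ at a high order, multiply by $e^{i\Phi}$ and by a cutoff equal to $1$ near $y=0$, and normalize in $L^2$. This defines $\zeta_\delta$ and $\lambda_\delta$. Since $|e^{i\Phi}|=e^{-\nu y^2/2\delta}$, each factor $y$ contributes $O(\delta^{1/2})$ in $L^2$. Let $W_\delta$ be obtained in the same way from the formal series for $B^{-1}D^*M\zeta_\delta$. Then $BW_\delta-D^*M\zeta_\delta$ and $DW_\delta-\lambda_\delta\zeta_\delta$ are $O(\delta^J)$ in every norm $|\Lambda_\delta^m\cdot|_2$. As $B^{-1}\in\Psi^{-2}$, this proves \eqref{qm}. We also have
\[
|y\zeta_\delta|_2+|(\delta\nabla-i\nabla\re\varphi)\zeta_\delta|_2\lesssim\delta^{1/2}.
\]
Together with \eqref{qm} and a Taylor expansion of $q$ at $\Gamma$, this gives \eqref{conc}.

If $d=1$, there is no variable $y$ and only the equations with $l=0$ remain. We use the cutoff $\chi_0(\delta^Jx)$, with $0\ne\chi_0\in C_c^\infty(\R)$. Its derivatives produce relative errors $O(\delta^J)$, and the rest is unchanged.

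\step{3} \emph{The imaginary part.} Let $I_0>0$ be the time average of $k_3/e$ on $\Gamma$. There is a smooth real function $\chi$, compactly supported if $d=2$, periodic in $x$ and compactly supported in $\xi$ if $d=1$, such that
\[
\frac{k_3}e+\frac12\{p,\chi\}=I_0\qquad\text{on }\Gamma .
\]
Let $R'=\Op(r+(i\delta)^2e\chi)$ and $K'=(1+R'G)M$. This changes neither $k_0$ nor $k_1=0$. By the computation \eqref{k1} and by \eqref{e}, it replaces $k_3$ by $k_3'=k_3+\frac e2\{p,\chi\}$, which equals $I_0e$ on $\Gamma$.

Since $G$ and $R'$ are symmetric, the number
\[
(K'\zeta_\delta,P\zeta_\delta)=(M\zeta_\delta,GM\zeta_\delta)+(R'P\zeta_\delta,P\zeta_\delta)
\]
is real. By \eqref{qm}, it equals $\overline{\lambda_\delta}\,(K'\zeta_\delta,\zeta_\delta)+O(\delta^J)$. Hence
\[
\im\lambda_\delta\;\re(K'\zeta_\delta,\zeta_\delta)=\re\lambda_\delta\;\im(K'\zeta_\delta,\zeta_\delta)+O(\delta^J).
\]
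With \eqref{conc}, this gives
\[
\im\lambda_\delta=-\delta^3\Big(\lambda_0I_0\,\frac{(e_\Gamma\zeta_\delta,\zeta_\delta)}{((k_0)_\Gamma\zeta_\delta,\zeta_\delta)}+o(1)\Big).
\]
The functions $e_\Gamma$ and $(k_0)_\Gamma$ are bounded and at least $1$, which ends the proof.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}
Let $\omega_\delta$ be the square root of $\lambda_\delta$ with positive imaginary part, and let $\gamma=\im\omega_\delta/\delta$. Then $c_3\mu\le\gamma\le C_3\mu$, with $c_3,C_3>0$ independent of $J$. The function
\[
Z(t)=e^{-i\omega_\delta t/\delta}\big(\zeta_\delta,\ i\omega_\delta^{-1}B^{-1}D^*M\zeta_\delta\big)
\]
satisfies $|\Lambda_\delta^mZ|_2\lesssim e^{\gamma t}$ for each $m$. It solves the linear part of \eqref{sys}, up to an error $O(\delta^{J-1}e^{\gamma t})$ in $X^0$ in the first equation.

Let $\Xi=\Op(\chi_1(\xi))$, where $\chi_1$ is smooth and even, $0\le\chi_1\le1$, $\chi_1=0$ near $0$, and $\chi_1=1$ for $|\xi|\ge\min\xi_0$. Given a final time $t_*$, \eqref{conc} allows us to multiply $\zeta_\delta$ by $1$ or $i$ so that
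\begin{equation}\label{low}
|\Xi\re Z(t_*)|_2\ge\tfrac12e^{\gamma t_*}.
\end{equation}
For an amplitude $A>0$, let $U^a=(\zeta^a,V^a)=A\re Z$, and let $U$ solve \eqref{sys} with $U(0)=U^a(0)$. By the Sobolev embedding, $|U^a|_\infty+|\delta\nabla U^a|_\infty\lesssim A\delta^{-d/2}e^{\gamma t}$. So $U^a$ solves \eqref{sys} up to an error whose $X^0$ norm is
\begin{equation}\label{res}
O\big(A\delta^{J-1}e^{\gamma t}+A^2\delta^{-1-d/2}e^{2\gamma t}\big).
\end{equation}
The difference $(z,v)=U-U^a$ solves \eqref{lin} with $W=V^a$, $a=1+\zeta/H$ and, apart from this error,
\[
F_1=-z\nabla\cdot V^a-Hv\cdot\nabla a,\qquad F_2=-Hv\cdot\nabla V .
\]
We estimate it by \eqref{E} with $\eta=\mu$. Recall that in the present variables all norms in Theorem \ref{sharp} are multiplied by $\eps$.

\smallskip\noindent\emph{-- Proof of (1).} Take $J=4$, $t_*=\tau/\mu$ and $A=c\,\eps\delta^N$, where $c>0$ is so small that $|U(0)|_{X^N}\le\eps$. Assume that $|U|_{X^N}<\eps K_0$ on $[0,t_*]$ as long as $U$ exists. For small $\mu$, the solution then exists on all of $[0,t_*]$, and
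\[
|U|_{X^N}+|U^a|_{X^N}\le C(K_0,C_1,\tau)\,\mu .
\]
Gronwall's lemma and \eqref{res} give
\[
|(U-U^a)(t_*)|_{X^0}\le C(K_0,C_1,\tau)\,A\big(\delta+\delta^{N-1-d/2}\big)=o(A).
\]
By \eqref{low},
\[
|U(t_*)|_{X^N}\gtrsim\delta^{-N}|\Xi U(t_*)|_2\gtrsim\eps\,e^{c_3\tau},
\]
with constants depending only on $H$ and $N$. For $\tau=C\log K_0$ and $C$ large, this contradicts the assumption.

\smallskip\noindent\emph{-- Proof of (2).} Take $A=\eps\delta^{N+1}$, so that $|U(0)|_{X^N}\le\eps$ for small $\delta$, and $t_*=(N+4)|\log\delta|/(c_3\mu)$. By \eqref{low}, $|U^a(t_*)|_2\ge\eps\delta^{-3}/2$. Each factor $e^{C\mu t_*}$ that occurs below is a fixed power of $1/\delta$, independent of $J$. If $\eps\le\mu^{C'}$ with $C'$ large, Proposition \ref{key} and a continuity argument show that $U$ exists on $[0,t_*]$ and that $|U|_{X^N}+|U^a|_{X^N}\le\mu$ there. Then \eqref{E} and \eqref{res} give
\[
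|(U-U^a)(t_*)|_2\lesssim\delta^{-n}\big(\eps\delta^J+\eps^2\big)
\]
for some $n$ independent of $J$ and $C'$. Choose $J>n$ and $C'>n$, with $C'\ge(N+4)/c_3$. Then $|U(t_*)|_2\ge\eps/\mu$ for small $\mu$. \qed

\appendix
\section{Classical results on Sobolev spaces and symbols}\label{appA}
If $0\le n\le\min(n_1,n_2)$ and $n_1+n_2-n>d/2$, then $|fg|_{H^n}\lesssim|f|_{H^{n_1}}|g|_{H^{n_2}}$. By Leibniz's rule,
\begin{equation}\label{prod}
|fg|_{X^n}\lesssim|f|_{X^{n_1}}|g|_{X^{n_2}} .
\end{equation}
In particular, elements of $X^{N-1}$ are multipliers of $X^0$ and, by duality, of $Y^0$.

The following facts can be found in \cite[Chapters 4, 8 and 9]{Zw}.
\begin{itemize}[label=--,itemsep=0pt]
\item If $A\in\Psi^m$, then $|\Lambda_\delta^lAf|_2\lesssim|\Lambda_\delta^{l+m}f|_2$ for every real $l$. Also $\Op(q)^*=\Op(q^*)$ and $[\partial_j,\Op(q)]=\Op(\partial_{x_j}q)$.
\item If $q\in S^m$ and $q'\in S^{m'}$, the symbol of $\Op(q)\Op(q')$ has the expansion
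\[
\sum_{j\ge0}\frac1{j!}\Big(\frac{-i\delta}2\Big)^j\big(\partial_\xi\cdot\partial_{x'}-\partial_x\cdot\partial_{\xi'}\big)^jq(x,\xi)q'(x',\xi')\Big|_{x'=x,\,\xi'=\xi}.
\]
The remainder after $j$ terms is in $\delta^jS^{m+m'-j}$. The same holds for symbols with weights $\langle x\rangle^\theta$, $\theta\in\R$.
\item For small $\delta$, an elliptic operator of $\Psi^m$ has an inverse in $\Psi^{-m}$, whose expansion is the formal inverse.
\item (G\aa rding) If $q\in S^m$ is real and $q\ge c\langle\xi\rangle^m$ with $c>0$, then $(\Op(q)f,f)\ge\frac c2|\Lambda_\delta^{m/2}f|_2^2$ for small $\delta$.
\end{itemize}

\section{A commutator estimate}
\begin{lemma}\label{comm}
Let $A\in\Psi^2$ and let $f\in X^N$ be scalar. Then
\[
|[A,f]u|_2\lesssim\delta|f|_{X^N}|u|_{X^0},\qquad|[A,f]u|_{Y^0}\lesssim\delta|f|_{X^N}|u|_2 .
\]
If moreover $A$, $W$ and $u$ are real and $A-A^*\in\delta\Psi^1$, then $|(AW\cdot\nabla u,u)|\lesssim|W|_{X^N}|u|_{X^0}^2$.
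\end{lemma}

\begin{proof}
Let $A=\Op(q)$ and $e_k=e^{ik\cdot x}$. Since $e_{-k}Ae_k=\Op(q(x,\xi+\delta k))$,
\[
[A,e_k]=\delta\int_0^1e_{(1-t)k}\Op(k\cdot\partial_\xi q)\,e_{tk}\,dt .
\]
Here $\partial_\xi q\in S^1$. Multiplication by $e_{tk}$ is an isometry of $L^2$, and it has norm $O(\langle\delta k\rangle)$ on $X^0$ and $Y^0$. The first two bounds follow by Fourier decomposition of $f$, because $\int|k|\langle\delta k\rangle|\hat f(k)|\,dk\lesssim|f|_{X^N}$.

In the last bound, the antisymmetric part of $A$ contributes $O(\delta|W\cdot\nabla u|_2|u|_{X^0})$, which is admissible. If $A$ is symmetric, then
\[
2(AW\cdot\nabla u,u)=\sum_j\big([A,W_j]\partial_ju+W_j[A,\partial_j]u,\,u\big)-(Au,u\,\nabla\cdot W).
\]
We conclude by the second commutator bound, the fact that $[A,\partial_j]\in\Psi^2$, and \eqref{prod}.
\end{proof}

\end{document}
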